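\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathsf{D}_{\tau,m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Discrete spectrum of Dirac operators with $\delta$-shell interactions]{A short proof of finiteness and existence of discrete eigenvalues for Dirac operators with Lorentz-scalar $\delta$-shell interactions on unbounded curves}
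\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the planar Dirac operator with positive mass and a Lorentz-scalar $\delta$-shell interaction of strength $\tau<0$, $\tau\ne-2$, on a smooth curve that agrees with a broken line outside a compact set. Holzmann, Lotoreichik, and Vogel proved that its discrete spectrum is finite, and that it is non-empty for small and for large $|\tau|$ if the curve bounds a convex domain. We give short proofs of both statements and remove the convexity assumption. Finiteness is obtained by completing a square outside a disk, and existence by dilating one fixed function associated with the broken line.
\end{abstract}

\maketitle

\section{Introduction}

Bending the support of an attractive singular interaction can create bound states. For the planar Schr\"odinger operator with a $\delta$-interaction on a curve this was discovered by Exner and Ichinose~\cite{EI01}, and Pankrashkin~\cite{P17} later found a variational proof for broken lines of arbitrary angle. That only finitely many such states occur was shown in~\cite{EV} for a class of asymptotically straight curves, and in~\cite{KP18} for star graphs and for Robin Laplacians on sectors.

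This note concerns the relativistic version of the problem. Fix $\omega\in(0,\frac\pi2)$ and consider the broken line
\[
\Sigma_0:=\{(s\sin\omega,\pm s\cos\omega)\colon s\ge0\}.
\]
Throughout, $\Sigma\subset\R^2$ is a $C^\infty$-smooth curve without self-intersections that agrees with $\Sigma_0$ outside a disk. Its complement has two components $\Omega_\pm$, which far from the origin are sectors of opening $\pi\mp2\omega$. Let $\nu$ be the unit normal pointing into $\Omega_+$. For $m>0$ and $\tau\in(-\infty,0)\setminus\{-2\}$, the Dirac operator with a Lorentz-scalar $\delta$-shell interaction on $\Sigma$ acts in $L^2(\R^2;\CC^2)$ by
\begin{equation}\label{eq:op}
\begin{aligned}
\D u&:=(-\ii\sigma\cdot\nabla+m\sigma_3)u\quad\text{in }\R^2\setminus\Sigma,\\
\dom\D&:=\Big\{u_+\oplus u_-\in H^1(\Omega_+;\CC^2)\oplus H^1(\Omega_-;\CC^2)\colon\\
&\hspace{6em}\ii\sigma_3(\sigma\cdot\nu)(u_+-u_-)=\tfrac\tau2(u_++u_-)\text{ on }\Sigma\Big\}.
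\end{aligned}
\end{equation}
According to Behrndt, Exner, Holzmann, and Tu\v{s}ek~\cite[Theorem~2.3 and Corollary~2.5]{BEHT25}, this operator is self-adjoint and
\begin{equation}\label{eq:ess}
\sigma_{\rm ess}(\D)=\R\setminus(-E,E),\qquad E:=m\,\frac{|4-\tau^2|}{4+\tau^2}.
\end{equation}
These two facts are the only results on $\D$ that we use without proof.

Eigenvalues in the gap $(-E,E)$ were first found for small opening angles, in~\cite{FHL24} for the broken line itself and in~\cite{BEHT25} for its smooth deformations. Starting from the same two facts, Holzmann, Lotoreichik, and Vogel~\cite{HLV26} recently treated arbitrary angles. Their main result is the following theorem, with the additional hypothesis in~(ii) that $\Omega_+$ is convex.

\begin{maintheorem}\label{thm:main}
Let $\Sigma$ be as above and let $m>0$.
\begin{enumerate}
\item[(i)] For every $\tau\in(-\infty,0)\setminus\{-2\}$ the discrete spectrum of $\D$ is finite.
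\item[(ii)] There is $\tau_\star=\tau_\star(\Sigma,m)\in(-2,0)$ such that $\D$ has a discrete eigenvalue whenever $\tau\in(-\infty,\frac4{\tau_\star})\cup(\tau_\star,0)$.
\end{enumerate}
\end{maintheorem}

Our purpose is to give a short proof; items (i) and (ii) are Theorems~\ref{thm:finite} and~\ref{thm:exist} below. As in~\cite{FHL24,HLV26,HOP18}, we work with the quadratic form of $\D^2$. We write it as the sum of two Robin forms, on $\Omega_+$ and on $\Omega_-$, which are coupled only through the form domain. The formula is equivalent to~\cite[Proposition~2.3\,(iii)]{HLV26}, and we derive it directly from Green's theorem. In the Robin version the transmission condition can simply be discarded for the lower bound.

The proof of~(i) in~\cite{HLV26} follows the scheme of~\cite{MT05,KP18}: it combines IMS localization, repeated bracketing, a projection onto the ground state of a transverse model operator, and a Bargmann estimate. We replace these steps by one inequality, Lemma~\ref{lem:sector}, obtained by expanding $\int|\nabla f-Xf|^2\ge0$ for an explicit vector field $X$. This device is classical, as is the link between positivity near infinity and finiteness of the lower spectrum; see~\cite[Section~3]{D99} and~\cite{P74}. The angular part of $X$ is modelled on the Robin ground state of an interval. Such cross-sectional problems also appear in the study of sectors and cones in~\cite{BPP18,KP18}.

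The proof of~(ii) in~\cite{HLV26} uses global parallel coordinates and a description of the cut-locus of $\Sigma$, and this is where convexity enters. We use instead that the transverse decay length of a bound state tends to infinity both for $\tau\to0^-$ and for $\tau\to-\infty$. On that scale the deformed part of $\Sigma$ shrinks to a point, so a scalar trial function for $\Sigma_0$ is all that is needed. Its existence is known from~\cite{EI01,P17}. We include a short verification, which combines the reflection and the coordinates of~\cite{P17} with the exponential of the distance function used in~\cite{HLV26} after~\cite{KKK21}. As in~\cite{HLV26}, it comes down to $\omega<\tan\omega$.

\subsection*{Structure of the paper}
In Section~\ref{sec:prelim} we parametrize the operator domain and compute the quadratic form. Section~\ref{sec:finite} proves finiteness and Section~\ref{sec:exist} proves existence. The last two sections are independent of each other.

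\subsection*{Notations}
The Pauli matrices are
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-\ii\\\ii&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
and $\sigma\cdot a:=\sigma_1a_1+\sigma_2a_2$. We write $v^*$ for the conjugate transpose of $v\in\CC^2$, $u_\pm$ for the restriction of $u$ to $\Omega_\pm$ and for its trace, and $\|\cdot\|$ for the norm of $L^2(\R^2;\CC^2)$. The open disk of radius $R$ about the origin is $\cB_R$, and $\cH$ is the arc-length measure.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometric preliminaries}
Orient $\Sigma$ so that $\Omega_+$ lies on its left, and write the unit tangent as $(\cos\vartheta,\sin\vartheta)$ with a smooth function $\vartheta\colon\Sigma\to\R$. Then $\nu=(-\sin\vartheta,\cos\vartheta)$. A prime denotes the arc-length derivative along $\Sigma$. The curvature $\kappa:=\vartheta'$ has compact support.

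We extend $\vartheta$ to the plane. Since $\vartheta$ is constant on each end of $\Sigma$, there is a smooth function $g\colon\R\to\R$, constant near $+\infty$ and near $-\infty$, such that $\vartheta-g(x_2)$ has compact support on $\Sigma$. Extend this difference to a real function in $C_0^\infty(\R^2)$ and add $g(x_2)$. The result, again called $\vartheta$, is smooth and has bounded gradient. We fix $R>0$ such that
\begin{equation}\label{eq:R}
\Sigma\setminus\cB_R=\Sigma_0\setminus\cB_R\qquad\text{and}\qquad\nabla\vartheta(x)=0\ \text{ for }|x_2|\ge R.
\end{equation}
Neither $\vartheta$ nor $R$ depends on $\tau$ or $m$.

\subsection{The Dirac operator and its quadratic form}
On $\R^2$ define the Hermitian matrix function
\[
S:=\sigma_1\cos\vartheta+\sigma_2\sin\vartheta=\begin{pmatrix}0&e^{-\ii\vartheta}\\e^{\ii\vartheta}&0\end{pmatrix}.
\]
It satisfies $S^2=I$ and $S\sigma_3=-\sigma_3S$. On $\Sigma$ we have $\ii\sigma_3(\sigma\cdot\nu)=S$ and $S'=\kappa\,\sigma\cdot\nu$, hence $\ii\sigma_3S'=\kappa S$.

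The transmission condition in~\eqref{eq:op} thus reads $(I-\frac\tau2S)u_+=(I+\frac\tau2S)u_-$. Since $(I+\frac\tau2S)(I-\frac\tau2S)=(1-\frac{\tau^2}4)I$ and $\tau^2\ne4$, it says that the two functions $(I\pm\frac\tau2S)^{-1}u_\pm\in H^1(\Omega_\pm;\CC^2)$ have the same trace on $\Sigma$. Therefore
\begin{equation}\label{eq:dom}
u\in\dom\D\quad\Longleftrightarrow\quad u_\pm=w\pm\tfrac\tau2Sw\ \text{ in }\Omega_\pm\ \text{ for some }w\in H^1(\R^2;\CC^2).
\end{equation}
For $u\in\dom\D$ we put
\begin{equation}\label{eq:k}
\q[u]:=\|\D u\|^2-E^2\|u\|^2,\qquad\text{and we set}\qquad k:=\sqrt{m^2-E^2}=\frac{4m|\tau|}{4+\tau^2}>0.
\end{equation}

\begin{prop}\label{prop:form}
Every $u\in\dom\D$ satisfies
\begin{equation}\label{eq:form}
\q[u]=\sum_\pm\bigg(\int_{\Omega_\pm}\big(|\nabla u_\pm|^2+k^2|u_\pm|^2\big)\dd x-\int_\Sigma\Big(k\mp\frac\kappa2\Big)|u_\pm|^2\dd\cH\bigg).
\end{equation}
\end{prop}

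\begin{proof}
Write $u$ as in~\eqref{eq:dom}. Both sides of~\eqref{eq:form} are continuous in $w\in H^1(\R^2;\CC^2)$, so we may take $w\in C_0^\infty(\R^2;\CC^2)$. The relation $\sigma_1\sigma_2=\ii\sigma_3$ and its cyclic permutations give, away from $\Sigma$,
\begin{align*}
|\D u|^2-|\nabla u|^2-m^2|u|^2
&=2\re\big(\ii(\partial_1u)^*\sigma_3\partial_2u\big)+2m\re\big(u^*\sigma_2\partial_1u-u^*\sigma_1\partial_2u\big)\\
&=\partial_1A_2-\partial_2A_1,
\end{align*}
where $A_j:=\re(\ii u^*\sigma_3\partial_ju)+m\,u^*\sigma_ju$. By Green's theorem in $\Omega_+$ and in $\Omega_-$,
\begin{equation}\label{eq:green}
\q[u]=\int_{\R^2\setminus\Sigma}\big(|\nabla u|^2+k^2|u|^2\big)\dd x+\int_\Sigma\big[\re(\ii u^*\sigma_3u')+m\,u^*Su\big]^+_-\dd\cH,
\end{equation}
where $[\,\cdot\,]^+_-$ is the value for $u_+$ minus the value for $u_-$. Inserting $u_\pm=w\pm\frac\tau2Sw$, we find
\begin{align*}
\big[\ii u^*\sigma_3u'\big]^+_-&=\ii\tau\big(w^*\sigma_3(Sw)'+w^*S\sigma_3w'\big)=\ii\tau\,w^*\sigma_3S'w=\tau\kappa\,w^*Sw,\\
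\big[u^*Su\big]^+_-&=2\tau|w|^2,\\
|u_\pm|^2&=\big(1+\tfrac{\tau^2}4\big)|w|^2\pm\tau\,w^*Sw.
\end{align*}
Since $m\tau=-k(1+\frac{\tau^2}4)$, the boundary integrand in~\eqref{eq:green} equals
\[
\frac\kappa2\big(|u_+|^2-|u_-|^2\big)-k\big(|u_+|^2+|u_-|^2\big).\qedhere
\]
\end{proof}

\section{Finiteness of the discrete spectrum}\label{sec:finite}

By~\eqref{eq:ess} all discrete eigenvalues lie in $(-E,E)$, so Theorem~\ref{thm:main}\,(i) follows from the next statement.

\begin{thm}\label{thm:finite}
For $m>0$ and $\tau\in(-\infty,0)\setminus\{-2\}$, the spectral subspace of $\D$ associated with $(-E,E)$ is finite-dimensional.
\end{thm}

The region outside a large disk is handled by the following lemma, in which $(r,\theta)$ are polar coordinates.

\begin{lem}\label{lem:sector}
Let $k>0$ and $\alpha\in(0,\pi)$. If $\rho$ is sufficiently large and $W:=\{r>\rho,\ |\theta|<\alpha\}$, then all $f\in H^1(W)$ satisfy
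\begin{equation}\label{eq:sector}
\int_W\big(|\nabla f|^2+k^2|f|^2\big)\dd x-k\int_{\partial W\cap\{r>\rho\}}|f|^2\dd\cH\ge-\frac1{\rho^2}\int_{\partial W\cap\{r=\rho\}}|f|^2\dd\cH.
\end{equation}
\end{lem}

\begin{proof}
Let $e_r,e_\theta$ be the polar unit vectors and
\[
X:=\frac1{r^2}\,e_r+k\,\frac{\tanh(kr\theta)}{\tanh(kr\alpha)}\,e_\theta .
\]
With $h:=\tanh(kr\theta)\in(-1,1)$ and $c:=\coth(kr\alpha)>1$ we have
\[
|X|^2+\dv X=\frac1{r^4}-\frac1{r^3}+k^2\big(c^2h^2+c(1-h^2)\big)\le\frac1{r^4}-\frac1{r^3}+k^2c^2 .
\]
As $c^2-1=\sinh^{-2}(kr\alpha)$ decays exponentially in $r$, it follows that $|X|^2+\dv X\le k^2$ in $W$ once $\rho$ is large. By density we may assume that $f$ is smooth on $\overline W$ and has bounded support. If $n$ denotes the outer unit normal, the divergence theorem gives
\[
0\le\int_W|\nabla f-Xf|^2\dd x=\int_W\Big(|\nabla f|^2+\big(|X|^2+\dv X\big)|f|^2\Big)\dd x-\int_{\partial W}(X\cdot n)|f|^2\dd\cH.
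\]
This implies~\eqref{eq:sector}, because $X\cdot n=k$ on the sides $\theta=\pm\alpha$ and $X\cdot n=-\rho^{-2}$ on the arc $r=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For $\rho>R$ the sets $\Omega_\pm\setminus\overline{\cB_\rho}$ are, up to a rotation, of the form $W$ with $\alpha=\frac\pi2\mp\omega$, and $\kappa=0$ on their sides. Fix $\rho$ so large that Lemma~\ref{lem:sector} holds for both sets, and apply it to each component of $u_\pm$. With $G_\pm:=\Omega_\pm\cap\cB_\rho$ and $C:=k+\|\kappa\|_\infty+\rho^{-2}$, formula~\eqref{eq:form} yields
\[
\q[u]\ge\sum_\pm\bigg(\int_{G_\pm}|\nabla u_\pm|^2\dd x-C\int_{\partial G_\pm}|u_\pm|^2\dd\cH\bigg),\qquad u\in\dom\D.
\]
The sets $G_\pm$ are bounded, and they are Lipschitz because $\Sigma$ meets $\partial\cB_\rho$ at right angles. Hence the right-hand side, taken on $H^1(G_+;\CC^2)\oplus H^1(G_-;\CC^2)$, is the form of a Robin Laplacian in $L^2(\cB_\rho;\CC^2)$ that is bounded below and has compact resolvent. Let $N<\infty$ be the number of its negative eigenvalues, counted with multiplicity.

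Then $\q[u]\ge0$ whenever $u|_{\cB_\rho}$ is orthogonal to the $N$ corresponding eigenfunctions, that is, on a subspace of $\dom\D$ of codimension at most $N$. On the other hand, the spectral subspace of $\D$ for $(-E,E)$ lies in $\dom\D$, and $\q[u]<0$ for each of its non-zero elements. Its dimension is therefore at most $N$.
\end{proof}

\section{Existence of eigenvalues in the gap}\label{sec:existence}\label{sec:exist}

We first construct the scalar trial function. It depends only on the angle $\omega$.

\begin{lem}\label{lem:psi}
There is a continuous function $\psi\in H^1(\R^2)$ with $0<\psi\le1$ such that
\[
\delta:=2\int_{\Sigma_0}\psi^2\dd\cH-\int_{\R^2}\big(|\nabla\psi|^2+\psi^2\big)\dd x>0.
\]
\end{lem}

\begin{proof}
Use the rotated Cartesian coordinates $x=s(\sin\omega,\cos\omega)+t(\cos\omega,-\sin\omega)$. The half-plane $\{x_2>0\}$ becomes $\{t<s\cot\omega\}$, and it meets $\Sigma_0$ in the ray $\{t=0,\ s>0\}$. For $\eps>0$ and $x_2\ge0$ set
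\[
\psi(x):=\begin{cases}e^{-|t|-\eps s},&s\ge0,\\ e^{-|x|},&s<0,\end{cases}
\]
and extend $\psi$ evenly in $x_2$. This function is locally Lipschitz. The part of the half-plane where $s<0$ is a sector of angle $\omega$. Hence
\begin{align*}
\int_{\{x_2>0\}}\big(|\nabla\psi|^2+\psi^2\big)\dd x
&=2\omega\int_0^\infty e^{-2r}r\dd r+(2+\eps^2)\int_0^\infty e^{-2\eps s}\Big(1-\frac12e^{-2s\cot\omega}\Big)\dd s\\
&=\frac\omega2+\frac1\eps+\frac\eps2-\frac{2+\eps^2}{4(\eps+\cot\omega)}.
\end{align*}
In particular, $\psi\in H^1(\R^2)$. Since $\int_{\Sigma_0}\psi^2\dd\cH=1/\eps$, we obtain
\[
\delta=\frac{2+\eps^2}{2(\eps+\cot\omega)}-\eps-\omega\ \longrightarrow\ \tan\omega-\omega>0\qquad\text{as }\eps\to0^+,
\]
so any sufficiently small $\eps$ will do.
\end{proof}

It remains to dilate $\psi$ and to attach a unit spinor to it.

\begin{thm}\label{thm:exist}
There is $k_\star=k_\star(\Sigma,m)\in(0,m)$ such that $\D$ has an eigenvalue in $(-E,E)$ whenever the number $k$ in~\eqref{eq:k} is less than $k_\star$. In particular, Theorem~\ref{thm:main}\,{\rm(ii)} holds with $\tau_\star:=-k_\star/m$.
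\end{thm}

\begin{proof}
Fix $\psi$ and $\delta$ as in Lemma~\ref{lem:psi}. Put $f(x):=\psi(kx)$, $\lambda:=\tau^2/(4+\tau^2)$, and
\[
u_\pm:=f\begin{pmatrix}\sqrt{1-\lambda}\;e^{-\ii\lambda\vartheta}\\[2pt]\mp\sqrt\lambda\;e^{\ii(1-\lambda)\vartheta}\end{pmatrix}\quad\text{in }\Omega_\pm.
\]
Since $\frac\tau2\sqrt{1-\lambda}=-\sqrt\lambda$, this is~\eqref{eq:dom} with $w=(\sqrt{1-\lambda}\,e^{-\ii\lambda\vartheta}f,\,0)^\top$. Thus $u\in\dom\D$. As $f$ is real,
\[
|u_\pm|^2=f^2\qquad\text{and}\qquad|\nabla u_\pm|^2=|\nabla f|^2+\lambda(1-\lambda)|\nabla\vartheta|^2f^2,
\]
where $\lambda(1-\lambda)=k^2/(4m^2)$. The two curvature terms in~\eqref{eq:form} therefore cancel, and
\[
\q[u]=\int_{\R^2}\big(|\nabla f|^2+k^2f^2\big)\dd x-2k\int_\Sigma f^2\dd\cH+\frac{k^2}{4m^2}\int_{\R^2}|\nabla\vartheta|^2f^2\dd x.
\]
By~\eqref{eq:R} and $f^2\le1$ we have $\int_\Sigma f^2\dd\cH\ge\int_{\Sigma_0}f^2\dd\cH-2R$, and $\nabla\vartheta$ vanishes for $|x_2|\ge R$. The substitution $y=kx$, which maps $\Sigma_0$ onto itself, now gives
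\begin{equation}\label{eq:final}
\q[u]\le-\delta+4kR+\frac{\|\nabla\vartheta\|_\infty^2}{4m^2}\int_{\{|y_2|<kR\}}\psi(y)^2\dd y.
\end{equation}
The right-hand side depends on $\tau$ only through $k$, and it tends to $-\delta$ as $k\to0$ because $\psi\in L^2(\R^2)$. Choose $k_\star\in(0,m)$ such that it is negative for all $k<k_\star$. For these $k$ we have $\|\D u\|<E\|u\|$. So $\D$ has spectrum in $(-E,E)$, and this spectrum is discrete by~\eqref{eq:ess}.

Finally, $\tau_\star\in(-1,0)$, and~\eqref{eq:k} shows that $k<m\min\{|\tau|,4/|\tau|\}$. Hence $k<m|\tau_\star|=k_\star$ for all $\tau\in(-\infty,\frac4{\tau_\star})\cup(\tau_\star,0)$.
\end{proof}

\begin{remark}
Negativity of the right-hand side of~\eqref{eq:final} is a sufficient condition for the existence of an eigenvalue, whether or not $\Omega_+$ is convex. We do not claim that it improves the explicit condition obtained for convex $\Omega_+$ in~\cite[Section~4]{HLV26}. Neither argument decides whether an eigenvalue exists for every $\tau\in(-\infty,0)\setminus\{-2\}$.
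\end{remark}

\end{document}
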